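\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,yhmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Loc}{Loc}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
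\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\hK}[1]{\widehat{#1}_K}
\newcommand{\w}[1]{\wideparen{#1}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\be}{\begin{enumerate}[{(}a{)}]}
\newcommand{\ee}{\end{enumerate}}

\begin{document}

\title[Coherent Lie algebroids and flatness at every level]{$\w\D$-modules on rigid analytic spaces:\\ coherent Lie algebroids and flatness at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove analogues of Tate's acyclicity theorem, Kiehl's theorem and Cartan's Theorems A and B for the completed enveloping algebra of any coherent Lie algebroid on any rigid analytic space. The algebroid need not be locally free, the space need not be reduced, and the valuation need not be discrete. We also prove the theorems of Tate and Kiehl for each Banach completion separately, on all admissible affinoid subdomains. This settles a flatness problem left open by Ardakov and Wadsley. Both results are special cases of a faithfully flat descent theorem.
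\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $K$ be a complete non-archimedean field with valuation ring $\R$, and let $\pi\in\R$ be a non-zero non-unit. To a Lie algebroid $\sL$ on a rigid $K$-analytic space, Ardakov and Wadsley \cite{AW} attach a sheaf $\w{\sU(\sL)}$ of completed enveloping algebras. The tangent sheaf of a smooth space gives the sheaf $\w\D$ of infinite order differential operators. Their Theorems A, B and C say that $\w{\sU(\sL)}$ is an acyclic sheaf of Fr\'echet--Stein algebras on small affinoids, that localisation of co-admissible modules is exact, and that Kiehl's theorem holds. They assume that $K$ is discretely valued, that the space is reduced, and that $\sL$ is locally free and has a projective Lie lattice on the affinoid in question.

Later work of Ardakov \cite{Ard} and Bode \cite{Bode1,Bode2} relaxed the conditions on the valuation and on the lattice. Two restrictions have remained.

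The first is local freeness. It excludes in general the tangent sheaf of a singular space, the vector fields tangent to a divisor, and singular foliations. Without it there is no Poincar\'e--Birkhoff--Witt theorem, and the enveloping algebra need not be flat over the structure sheaf.

The second concerns the Banach algebras from which $\w{\sU(\sL)}$ is assembled. Let $X$ be an affinoid with affine formal model $\A$, and let $\cL$ be an $(\R,\A)$-Lie algebra. An affinoid subdomain $Y$ is \emph{$\cL$-admissible} if $\cO(Y)$ has an $\cL$-stable affine formal model $\B$ over $\A$. These subdomains form a $G$-topology $X_w(\cL)$, which carries the presheaf
\[ \hK{\sU(\cL)}(Y):=\h{U(\B\otimes_\A\cL)}\otimes_\R K. \]
Whether its restriction maps are flat is left open in \cite[\S1.6]{AW}, as is the same problem for $\cL$-admissible \'etale morphisms in \cite[\S4.5]{AW}. For this reason, exactness of localisation and Kiehl's theorem are obtained there only for the more restrictive \emph{$\cL$-accessible} subdomains and coverings. To reach a given subdomain one has to replace $\cL$ by $\pi^n\cL$ for some large $n$, the \emph{level}.

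We remove both restrictions.

\subsection{Main results}\label{Main}
A \emph{coherent Lie algebroid} is defined as in \cite[\S9.1]{AW}, except that the underlying $\cO$-module is only required to be coherent. Our first theorem contains Theorems A, B and C of \cite{AW}.

\begin{MainThm}\label{ThmA}
Let $\sL$ be a coherent Lie algebroid on a rigid $K$-analytic space $X$.
\be
\item There is a sheaf $\w{\sU(\sL)}$ on $X$ whose value on each affinoid open $Y$ is $\w{U(\sL(Y))}$, and this is a two-sided Fr\'echet--Stein algebra.
\item For each affinoid open $Y$, the rule
\[ \Loc(M)(Z):=\w{\sU(\sL)}(Z)\underset{\w{\sU(\sL)}(Y)}{\w\otimes}M \]
is an exact and fully faithful functor from co-admissible $\w{\sU(\sL)}(Y)$-modules to sheaves of $\w{\sU(\sL)}$-modules on $Y$. Every finite affinoid covering of an affinoid subdomain of $Y$ is $\Loc(M)$-acyclic.
\item If a sheaf of $\w{\sU(\sL)}$-modules is of the form $\Loc(M)$ on each member of some admissible affinoid covering of $X$, then it is of this form on every affinoid open of $X$.
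\ee
\end{MainThm}

The sheaves in (c) are called \emph{co-admissible}. Taking $\sL$ to be the tangent sheaf gives $\w\D$ and its co-admissible modules on every rigid space, however singular. Cartan's theorems follow.

\begin{cor}
If $X$ is quasi-Stein, then $\w{\sU(\sL)}(X)$ is a two-sided Fr\'echet--Stein algebra, and $\Gamma(X,-)$ is an equivalence from co-admissible sheaves to co-admissible $\w{\sU(\sL)}(X)$-modules. Co-admissible sheaves on $X$ have no higher cohomology.
\end{cor}

Next, the theory works at each fixed level, on the whole of $X_w(\cL)$. An $(\R,\A)$-Lie algebra is \emph{coherent} if it is finitely presented as an $\A$-module.

\begin{MainThm}\label{ThmB}
Let $X$ be a $K$-affinoid variety with affine formal model $\A$, let $\cL$ be a coherent $(\R,\A)$-Lie algebra, and put $\cS=\hK{\sU(\cL)}$.
\be
\item $\cS$ is a sheaf of Noetherian Banach algebras on $X_w(\cL)$, and all its restriction maps are flat on both sides.
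\item If $M$ is a finitely generated $\cS(X)$-module, then $\Loc(M)\colon Y\mapsto\cS(Y)\otimes_{\cS(X)}M$ is a sheaf on $X_w(\cL)$ for which every covering is acyclic.
\item $\Loc$ is an exact equivalence from finitely generated $\cS(X)$-modules to coherent, that is, locally finitely presented, $\cS$-modules on $X_w(\cL)$.
\ee
\end{MainThm}

Behind these results is a flatness theorem whose hypotheses involve only generic fibres. It covers restriction to subdomains, \'etale morphisms and arbitrary inclusions of Lie lattices at the same time.

\begin{MainThm}\label{ThmC}
Let $\A\to\B$ be a homomorphism of admissible $\R$-algebras. Let $\cL$ be a coherent $(\R,\A)$-Lie algebra, $\cL'$ a coherent $(\R,\B)$-Lie algebra, and $\cL\to\cL'$ an $\A$-linear Lie homomorphism compatible with the anchor maps. Suppose that $\A_K\to\B_K$ is flat and that $\B_K\otimes_\A\cL\to\cL'_K$ is bijective. Then
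\[ \hK{U(\cL)}\longrightarrow\hK{U(\cL')} \]
is flat on both sides.
\end{MainThm}

The case $\cL=\cL'=0$ shows that flatness of $\A_K\to\B_K$ cannot be omitted. Finally, open coverings may be replaced by flat ones.

\begin{MainThm}\label{ThmD}
Finitely generated $\hK{U(\cL)}$-modules satisfy effective descent, with exact Amitsur complexes, along every faithfully flat morphism of $\cL$-admissible affinoid algebras. The same is true of co-admissible $\w{U(\cL_K)}$-modules along every faithfully flat morphism of affinoid $\cL$-algebras.
\end{MainThm}

The terms used here are defined in \S\ref{BaseChange}, \S\ref{FunctorS} and \S\ref{DescentDef}.

\subsection{Related work}
Bode \cite{Bode1} proved Theorem \ref{ThmA} for locally free $\sL$ over a discretely valued field of mixed characteristic. Ardakov \cite{Ard} treated non-discrete valuations in the presence of a free Lie lattice, and \cite[\S2.1]{Bode2} establishes the Fr\'echet--Stein property for locally free $\sL$ over such fields. At a fixed level, Ardakov and Wadsley \cite[\S3]{AW2} proved flatness of restriction for Banach rings of differential operators on affinoid subdomains of the affine line. Huyghe, Schmidt and Strauch \cite{HSS} proved Cartan's theorems for arithmetic differential operators on an admissible blow-up of a smooth formal scheme, when the congruence level is large in terms of the centre of the blow-up. Our treatment of blow-ups is close in spirit to theirs.

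For $\cL=0$, Theorem \ref{ThmD} is the descent theorem of Bosch and G\"ortz \cite{BG}. We follow its strategy, which goes back to Gabber, of treating blow-ups and faithfully flat formal models separately. Bounded torsion is used to control completed tensor products in \cite{Bode1}, and \S\ref{Rees} plays the part taken there by Emerton's flatness criterion \cite[\S5.3]{Em}.

\subsection{Intermediate constructions}
The proofs rest on two observations. The first is that blowing up an $\cL$-\emph{stable} open ideal does no harm. Indeed $\cL$ acts on the Rees algebra, and finiteness properties of the resulting enveloping algebra bound the torsion in all degrees at once.

The second is that there are enough stable ideals. Theorem \ref{Flattening} says that the formal flattening theorem of Bosch and L\"utkebohmert \cite{BL2} can be realised with a centre stable under any given finite set of derivations of the morphism. Functorial flattening is known for proper morphisms \cite{McQ,Rydh}, whereas our morphisms are affine. We work at a point of the limit of all stable blow-ups, as in valuative proofs of flattening such as \cite{Gui}. The local rings of this limit do not in general give valuation rings, so torsion-freeness alone does not imply flatness. The local flattening ideals of Raynaud and Gruson \cite{RG} bridge the gap.

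\subsection{Structure of the paper}
Section \ref{Gen} contains the ring theory. Section \ref{Flat}, which is purely commutative, proves the flattening theorem. Theorem \ref{ThmC} is proved in Section \ref{Exact}. Section \ref{Desc} proves Theorem \ref{ThmB} and the first half of Theorem \ref{ThmD}. Section \ref{Frechet} passes to the limit over all levels.

\subsection{Conventions}
The field $K$ is complete for a non-trivial non-archimedean absolute value, and has any characteristic. We write $\m$ for the maximal ideal of $\R$ and $k$ for its residue field. For an $\R$-module $M$, put $M_K=M\otimes_\R K$, let $\h M$ be the $\pi$-adic completion, and put $\hK M=(\h M)_K$. We often shorten $M/aM$ to $M/a$. Complete modules are separated, \emph{torsion} means $\pi$-power torsion, and an ideal is \emph{open} if it contains a power of $\pi$. An \emph{isogeny} is a map whose kernel and cokernel are killed by a power of $\pi$. Isogenies are the maps with an inverse up to a power of $\pi$, so $\R$-linear functors preserve them.

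An \emph{admissible} $\R$-algebra is a torsion-free algebra $\A$ topologically of finite type. It is an \emph{affine formal model} in $\A_K$. By \cite[\S1]{BL1}, each $\A/\pi^n$ is finitely presented over $\R/\pi^n$, finitely generated torsion-free $\A$-modules are finitely presented, and flatness of a map of admissible algebras can be tested modulo the powers of $\pi$.

Modules are left modules. All statements and proofs have mirror images for right modules. References to \cite{AW} use the numbering of its first arXiv version.

\section{Generalities}\label{Gen}

\subsection{Base change}\label{BaseChange}
Let $\A$ be a commutative $\R$-algebra and let $\cL$ be an $(\R,\A)$-Lie algebra, with enveloping algebra $U(\cL)$; see \cite{Rin} or \cite[\S2.1]{AW}. An \emph{$\cL$-algebra} is a commutative $\A$-algebra $\B$ with an $\A$-linear Lie homomorphism $\cL\to\Der_\R(\B)$ lifting the anchor map. Then $\B\otimes_\A\cL$ is an $(\R,\B)$-Lie algebra by \cite[Lemma 2.2]{AW}, and we write
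\[ \cU_\B:=U(\B\otimes_\A\cL). \]
The following standard fact needs no projectivity.

\begin{lem}
For every $\cU_\A$-module $M$, the map $\B\otimes_\A M\to\cU_\B\otimes_{\cU_\A}M$ is bijective.
\end{lem}
\begin{proof}
The rule $(c\otimes x)(b\otimes m)=c\,x(b)\otimes m+cb\otimes xm$ is well defined and makes $\B\otimes_\A M$ a $\cU_\B$-module. The $\B$-linear extension of a $\cU_\A$-linear map from $M$ to a $\cU_\B$-module is $\cU_\B$-linear, so both sides have the same universal property. For right modules use $(m\otimes b)(c\otimes x)=mx\otimes bc-m\otimes x(bc)$.
\end{proof}

\subsection{Tame algebras}\label{Tame}
When the valuation is not discrete our rings are not Noetherian, and we need a substitute.

\begin{defn}
An $\R$-algebra $\W$ is \emph{tame} if $\W/\pi$ is a finitely presented associative $\R/\pi$-algebra and $\W\otimes_\R k$ is left and right Noetherian.
\end{defn}

If $\W$ is tame, so is $\h\W$. If $\A/\pi$ is a finitely presented commutative $\R/\pi$-algebra and $\cL$ is a finitely presented $\A$-module, then $U(\cL)$ is tame. Indeed, take algebra generators $a_i$ of $\A/\pi$ and module generators $x_j$ of $\cL/\pi$. Then $U(\cL)/\pi$ is presented by the relations of $\A/\pi$ and $\cL/\pi$ together with the formulas for $[x_j,a_i]$ and $[x_j,x_l]$. Moreover the graded ring of $U(\cL)\otimes k$ for the order filtration is a quotient of the Noetherian ring $\Sym(\cL\otimes k)$.

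The next lemma is an elementary version of the use of bald rings in \cite{BGR}.

\begin{lem}
Let $W$ be a finitely presented $\R/\pi$-algebra and $G$ a finitely presented $W$-module. There are $\varpi\in\m$ dividing $\pi$, a subfield $k_0\subset\R/\varpi$, a $k_0$-algebra $W_0$ and a $W_0$-module $G_0$ with compatible isomorphisms
\[ W/\varpi\cong W_0\otimes_{k_0}\R/\varpi,\qquad G/\varpi\cong G_0\otimes_{k_0}\R/\varpi. \]
We may require $W_0$ to contain the images of finitely many given elements of $W$. If $W$ and $G$ are graded, we may take $W_0$ and $G_0$ to be graded.
\end{lem}
\begin{proof}
Fix finite presentations, homogeneous in the graded case. The coefficients occurring in them and in the given elements generate a Noetherian subring $\Lambda$ of $\R/\pi$. The prime ideal $\mathfrak p=\ker(\Lambda\to k)$ is finitely generated, so it maps to zero in $\R/\varpi$ for some $\varpi\in\m$ dividing $\pi$. Elements of $\Lambda\setminus\mathfrak p$ are units in $\R/\varpi$. Take $k_0$ to be the fraction field of $\Lambda/\mathfrak p$, and define $W_0$ and $G_0$ by the same presentations.
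\end{proof}

\subsection{Modules over complete tame algebras}\label{Noeth}

\begin{prop}
Let $\W$ be a complete tame algebra and $\M$ a finitely generated $\W$-module.
\be
\item If $\M$ is torsion-free, then it is finitely presented.
\item $\M$ is complete and has bounded torsion.
\item $\W_K$ is a Noetherian Banach algebra.
\ee
\end{prop}
\begin{proof}
(a) Write $\M=\W^r/\Q$. Choose a finitely generated submodule $\Q_0\subset\Q$ with the same image as $\Q$ in $(\W\otimes k)^r$, and put $\M_0=\W^r/\Q_0$. Then $\M_0\otimes k=\M\otimes k$. By Lemma \ref{Tame}, $\M_0/\varpi$ is free over $\R/\varpi$ for some $\varpi\in\m$ dividing $\pi$. So each of its non-zero elements is the class of $cm$, with $c\in\R\setminus\varpi\R$ and $m\in\M_0\setminus\m\M_0$. If this class died in $\M/\varpi$, then $m$ would map into $(\varpi/c)\M\subset\m\M$, which it does not. Thus $\Q\subset\Q_0+\varpi\W^r$, and torsion-freeness gives $\Q=\Q_0+\varpi\Q$. Successive approximation in the complete ring $\W$ yields $\Q=\Q_0$.

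(b) By (a), the torsion submodule of $\M$ is finitely generated, hence bounded. For completeness it suffices to show that $D=\bigcap_n\pi^n\M$ vanishes. As $\pi^n\M$ is torsion-free for large $n$, we may assume that $\M$ is torsion-free. Then $D=\pi D$ and $\M/D$ is torsion-free. So $D$ is finitely generated by (a), and zero by Nakayama's lemma.

(c) The preimage in $\W$ of a one-sided ideal of $\W_K$ is finitely generated by (a).
\end{proof}

A \emph{lattice} in a finitely generated $\W_K$-module is a finitely generated $\W$-submodule which spans it. By (a), a lattice meets every $\W_K$-submodule in a lattice. If $\W\to\W'$ is any homomorphism of tame algebras and $\M$ is a finitely generated $\h\W$-module, then
\begin{equation}\label{eq:compl}
\h{\W'}\otimes_{\h\W}\M\cong\h{\W'\otimes_\W\M},
\end{equation}
since both sides are complete and they agree modulo every $\pi^n$.

\subsection{Rees extensions}\label{Rees}

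\begin{defn}
A \emph{Rees extension} of a tame algebra $\W$ is a graded tame algebra $\V=\bigoplus_{n\geq0}\V_n$ with a homomorphism $\W\to\V_0$, such that every $\V_n$ is isogenous to $\W$ as a right $\W$-module.
\end{defn}

\begin{lem}
If $\V$ is a Rees extension of $\W$ and $\M$ is a finitely generated torsion-free $\h\W$-module, then $\V\otimes_\W\M$ has bounded torsion.
\end{lem}
\begin{proof}
Each $\V_n\otimes_\W\M$ is isogenous to $\M$. So some $\pi$-power multiple of it embeds in $\M$, and it is separated. Hence the direct sum $\V\otimes_\W\M$ embeds in its completion. By \eqref{eq:compl} this completion is finitely generated over $\h\V$, and Proposition \ref{Noeth}(b) applies.
\end{proof}

\begin{prop}
Let $\W\to\W'$ be a homomorphism of tame algebras such that $\W'_K$ is a flat right $\W_K$-module. Suppose that, as a right $\W$-module, $\W'$ is the direct limit of a sequence $\V_0\to\V_1\to\cdots$, where $\V$ is a Rees extension of $\W$. Then $\hK{\W'}$ is a flat right $\hK\W$-module.
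\end{prop}
\begin{proof}
A short exact sequence of finitely generated $\hK\W$-modules comes from a short exact sequence of lattices $0\to\M_1\to\M_2\to\M_3\to0$. By the Lemma, there is a power $\pi^c$ which kills the torsion in each $\N_i=\W'\otimes_\W\M_i$. Let $\N$ be the image of $\N_1$ in $\N_2$. The kernel of $\N_1\to\N$ is torsion by the flatness hypothesis, so this map is an isogeny. Since $\N_2/\N=\N_3$, we have $\N\cap\pi^{n+c}\N_2\subset\pi^n\N$ for all $n$, and so $\h\N\to\h{\N_2}$ is injective. Now invert $\pi$ and use \eqref{eq:compl}.
\end{proof}

\subsection{The functor \texorpdfstring{$\cS$}{S}}\label{FunctorS}
Let $\A$ be admissible, let $A=\A_K$, and let $\cL$ be a coherent $(\R,\A)$-Lie algebra.

\begin{defn}
A \emph{stable model} in an affinoid $\cL$-algebra $B$ is an affine formal model $\B$ which is an $\cL$-subalgebra. If one exists, we call $B$ \emph{$\cL$-admissible} and put $\cS(B):=\hK{\cU_\B}$.
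\end{defn}

This is a Noetherian Banach algebra by Proposition \ref{Noeth}. An inclusion $\B\subset\B'$ of stable models is an isogeny, and hence so is $\cU_\B\to\cU_{\B'}$ by Lemma \ref{BaseChange}. If $\varphi\colon B\to C$ is a morphism of $\cL$-algebras with stable models $\B$ and $\cC$, then $\varphi(\B)\cC$ is another stable model in $C$, being the image of $\B\hot_\R\cC$. It follows that $\cS(B)$ is independent of $\B$ and functorial in $B$. Its value is unchanged if we replace the base $(\A,\cL)$ by $(\B,\B\otimes_\A\cL)$.

The $\cL$-admissible algebras are closed under completed tensor products and finite products, and $\cS$ preserves finite products. By \eqref{eq:compl} and Lemma \ref{BaseChange}, if $M$ is a finitely generated $\cS(A)$-module with lattice $\M$, then
\begin{equation}\label{eq:bc}
\cS(B)\otimes_{\cS(A)}M\cong(\B\hot_\A\M)_K=:B\hot_AM.
\end{equation}
Derivations extend uniquely to affinoid subdomains $Y$ of $\Sp A$, and for $\cL$-admissible $Y$ we have $\cS(\cO(Y))=\hK{\sU(\cL)}(Y)$.

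\section{Flattening by stable blow-ups}\label{Flat}

\subsection{Differential algebras}\label{Small}
Fix $d\geq0$. A \emph{differential algebra} is a commutative $\R$-algebra with $\R$-linear derivations $\partial_1,\dots,\partial_d$, subject to no relations. A \emph{differential module} is a module with $d$ additive operators satisfying the Leibniz rule. A submodule is \emph{stable} if they preserve it. The derivations extend uniquely to localisations and to \'etale algebras.

\begin{defn}
A differential algebra $C$ is \emph{small} if the following holds for every \'etale $C$-algebra $C'$, all $n$ and $r$, and every differential module structure on $(C'/\pi^n)^r$: the smallest stable submodule containing a given finite set is finitely generated.
\end{defn}

\begin{lem}
If $C/\pi^n$ is finitely presented over $\R/\pi^n$ for all $n$, then $C$ is small. Smallness passes to \'etale algebras and filtered colimits, hence to localisations and henselisations.
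\end{lem}
\begin{proof}
In the first assertion, the algebra $C'/\pi^n$, its derivations, the matrices defining the differential module and the finite set are all defined over a finitely generated subring of $\R/\pi^n$. Over this subring the module is Noetherian, and formation of the stable submodule generated by a set is compatible with extension of scalars. For a filtered colimit, the same data are defined at a finite stage. The rest is clear.
\end{proof}

\subsection{\texorpdfstring{$\partial$-Pr\"ufer}{d-Prufer} algebras}\label{Prufer}

\begin{defn}
A small torsion-free differential algebra is \emph{$\partial$-Pr\"ufer} if all its finitely generated stable open ideals are invertible.
\end{defn}

The next proof uses \'etale d\'evissage, a method from \cite{RG}; compare \cite{Rydh}.

\begin{lem}
If $S$ is $\partial$-Pr\"ufer, then so are its localisations, all \'etale $S$-algebras, and the henselisations of its local rings.
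\end{lem}
\begin{proof}
Consider a localisation, or a filtered colimit, of $\partial$-Pr\"ufer algebras. A finitely generated stable open ideal in it is generated by finitely many elements, including a power of $\pi$, from one of these algebras. The stable ideal that they generate there is finitely generated, hence invertible, and it extends to the given ideal. So only the \'etale case remains.

Let $X'\to X=\Spec S$ be affine and \'etale, and let $J$ be a finitely generated stable open ideal on $X'$. For $m\geq1$ let $W_m$ be the complement of all diagonals in the $m$-fold fibre product of $X'$ over $X$. It is open and closed there, hence affine. Its image $U_m\subset X$ is the quasi-compact open set where the geometric fibres of $X'$ have at least $m$ points, and it is empty for large $m$. We prove by descending induction that $J$ is invertible over $U_m$. The case $m=1$ is what we want.

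After localising $S$ we may assume that $X=U_m$. The symmetric group acts freely on $W_m$, with a quotient $\Spec E$ which is \'etale over $X$. The product of the $m$ pullbacks of $J$ to $W_m$ descends to a finitely generated stable open ideal $J^*\subset E$, invertible over $U_{m+1}$. A factor of an invertible ideal is invertible, and $W_m\to X'$ is faithfully flat. It therefore suffices to show that $J^*$ is invertible.

The fractional ideal $\{e\in E_K: eJ^*\subset E\}$ is stable, lies between $E$ and some $\pi^{-c}E$, and is inverse to $J^*$ over $U_{m+1}$. By quasi-compactness and smallness it has a finitely generated stable submodule $J'\supset E$ such that $\Phi=J^*J'$ is the unit ideal over $U_{m+1}$. Hence there is a finitely generated ideal $\mathfrak a\subset S$ with zero set $X\setminus U_{m+1}$ and $\mathfrak aE\subset\Phi$. The map $S/\mathfrak a\to E/\mathfrak aE$ is \'etale and each of its geometric fibres is one point, so it is an isomorphism. Therefore the preimage of $\Phi$ in $S$ is finitely generated and generates $\Phi$. This preimage is also stable and open, so it is invertible. Thus $\Phi$ is invertible, and so is its factor $J^*$.
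\end{proof}

\subsection{Flattening ideals}\label{RG}
We use two theorems of Raynaud and Gruson \cite[Part I, Th\'eor\`emes 3.4.1 and 4.1.2]{RG}. They are also in the chapter \emph{More on Flatness} of \cite{Stacks}, the second in the section \emph{Flattening in the local case}.

\begin{thm}
Let $S\to F$ be a local homomorphism of local rings, essentially of finite presentation, and let $N$ be a finitely generated $F$-module.
\be
\item If $N$ is flat over $S$, then it is finitely presented over $F$.
\item Suppose that $S$ is henselian. There is an ideal $P\subset\m_S$ such that, for every local homomorphism $S\to S'$, the module $N\otimes_SS'$ is $S'$-flat at all primes lying over both $\m_F$ and $\m_{S'}$ if and only if $PS'=0$. If $N$ is finitely presented, then $P$ is finitely generated.
\ee
\end{thm}

We call $P$ the \emph{flattening ideal} of $N$. It is the smallest ideal $J$ for which $N/JN$ is flat over $S/J$.

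\begin{lem}
Let $S\to F$ and $N$ be as in the Theorem.
\be
\item If $N$ is flat over $S$, then a surjection $N'\to N$ of finitely generated $F$-modules which is bijective modulo $\m_S$ is bijective.
\item If $S$ is henselian, $S\to F$ is a map of differential algebras and $N$ is a differential module, then $P$ is stable.
\ee
\end{lem}
\begin{proof}
(a) The kernel is finitely generated by part (a) of the Theorem, and it vanishes modulo $\m_S$ by flatness. Apply Nakayama's lemma.

(b) Let $\epsilon^2=0$, and define $\sigma\colon S\to(S/P)[\epsilon]$ by $\sigma(a)=a+\epsilon\partial_j(a)$. The compatible automorphisms $1+\epsilon\partial_j$ of $S[\epsilon]$ and $N[\epsilon]$ identify the base change of $N$ along $\sigma$ with the flat $(S/P)[\epsilon]$-module $(N/PN)[\epsilon]$. Thus $\sigma(P)=0$, which means that $\partial_j(P)\subset P$.
\end{proof}

\subsection{Torsion-free differential modules}\label{LocalFlat}

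\begin{prop}
Let $S$ be a local $\partial$-Pr\"ufer algebra with $\pi\in\m_S$. Let $S\to F$ be a local homomorphism of small differential algebras, with $F/\pi$ essentially of finite presentation over $S/\pi$. If $N$ is a finitely generated torsion-free differential $F$-module, then $N/\pi$ is flat over $S/\pi$.
\end{prop}
\begin{proof}
By Lemma \ref{Prufer} and faithful flatness, we may replace $S$ by its henselisation $S^h$, and $F$ by the localisation of $F\otimes_SS^h$ at the prime over $\m_F$. We apply \S\ref{RG} to $S/\pi\to F/\pi$, and view flattening ideals as ideals of $S$ containing $\pi$. Let $P$ be the flattening ideal of $N/\pi$. We must show that $P=\pi S$.

Write $N=F^r/Q$ and lift the operators of $N$ to $F^r$, so that $Q$ is stable. Call a finitely generated submodule $Q_0\subset Q$ \emph{good} if $Q_0+\pi F^r$ is stable and
\[ Q\subset Q_0+PF^r. \]
By Theorem \ref{RG}(a), $N/PN$ is finitely presented over $F/PF$. Since $F$ is small, every finite subset of $Q$ therefore lies in a good submodule.

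Let $Q_0\subset Q_1$ be good, put $N_i=F^r/(Q_i+\pi F^r)$, and let $P_i$ be the flattening ideal of $N_i$. These ideals are finitely generated, stable and open, so they are principal. Write $P_1=\gamma S$. The surjection $N_0/\gamma\to N_1/\gamma$ is bijective modulo $\m_S$, and its target is flat over $S/\gamma$. Lemma \ref{RG}(a) gives $Q_1\subset Q_0+\gamma F^r$. As $\gamma$ divides $\pi$ and $N$ is torsion-free, $Q\cap\gamma F^r=\gamma Q$. Hence
\[ Q_1\subset Q_0+\gamma Q\subset Q_0+\gamma PF^r. \]
So $N_1$ and $N_0$ agree modulo $P_0+\gamma P$, where $N_0$ is flat. It follows that $\gamma\in P_0+\gamma P$, and so $\gamma\in P_0$ because $P\subset\m_S$. We have shown that $Q_1\subset Q_0+P_0F^r$.

Letting $Q_1$ vary gives $N/P_0N=N_0/P_0N_0$, so $P\subset P_0$. Also $N_0/PN_0=N/PN$, so $P_0\subset P$. Thus $P=\delta S$ is principal. The element $\delta$ divides $\pi$, so it is regular on both $S$ and $N$. The flatness criterion for nilpotent ideals now shows that $N/\delta^2$ is flat over $S/\delta^2$. Therefore $\delta\in\delta^2S+\pi S$, and $\delta\in\pi S$.
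\end{proof}

\subsection{Charts}\label{Charts}
We record two standard facts. The argument for the first is due to Nagata \cite{Nag}.

\begin{lem}
\leavevmode
\be
\item A finitely generated torsion-free commutative algebra over an admissible algebra $\cC$ is finitely presented.
\item Let $S$ be a torsion-free commutative $\R$-algebra and $N$ a torsion-free $S$-module. If $N/\pi$ is flat over $S/\pi$ and $N_K$ is flat over $S_K$, then $N$ is flat.
\ee
\end{lem}
\begin{proof}
(a) Write the algebra as $\cC[z_1,\dots,z_r]/J$, and let $J_n$ be the set of elements of $J$ of degree at most $n$. The quotient $\cC[z]_{\leq n}/J_n$ is torsion-free. So $J_n$ is finitely generated over $\cC$, and $\bigoplus_nJ_n\otimes k$ is an ideal in the Noetherian ring $(\cC\otimes k)[z_0,\dots,z_r]$. Lift homogeneous generators and apply Nakayama's lemma in each degree.

(b) For $i>0$, the functor $\mathrm{Tor}^S_i(N,-)$ vanishes on modules killed by $\pi$, hence on all torsion modules. It also vanishes on $S_K$-modules. For any module $M$, the map $M\to M_K$ has torsion kernel and cokernel.
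\end{proof}

Let $\A\to\B$ be a map of admissible algebras, $\I\subset\A$ a finitely generated open ideal, and $f\in\I$. We write $\B[\I/f]$ for the $\B$-subalgebra of $\B[1/f]$ generated by $\I/f$, and $\B\langle\I/f\rangle$ for its completion. These are the charts of the algebraic and formal blow-ups of $\I\B$, and $\B[\I/f]_K=\B_K[1/f]$. The surjection
\begin{equation}\label{eq:strict}
\B\otimes_\A\A[\I/f]\longrightarrow\B[\I/f]
\end{equation}
has torsion kernel, so it is an isogeny by part (a) of the Lemma. If $\A\to\B$ is a map of differential algebras and $\I$ is stable, then the quotient rule shows that all these charts are differential algebras.

\subsection{The flattening theorem}\label{Flattening}

\begin{thm}
Let $\A\to\B$ be a homomorphism of admissible differential algebras such that $\A_K\to\B_K$ is flat. There is a finitely generated stable open ideal $\I\subset\A$ such that $\A\langle\I/f\rangle\to\B\langle\I/f\rangle$ is flat for all $f\in\I$.
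\end{thm}

Without the word ``stable'' this is the theorem of Bosch and L\"utkebohmert \cite[Theorem 4.1]{BL2}, which we use in Step 3.

\begin{proof}
For each finitely generated stable open ideal $\I$, let $X_\I$ and $Y_\I$ be the blow-ups of $\Spec\A$ and $\Spec\B$ along $\I$. Products of stable ideals are stable, so the morphisms $Y_\I\to X_\I$ form a cofiltered system. They are flat where $\pi$ is invertible. By Lemma \ref{Charts}(b), the non-flat locus $Z_\I\subset Y_\I$ equals the non-flat locus of the reduction modulo $\pi$. This reduction is of finite presentation, so $Z_\I$ is closed. The transition maps respect the $Z_\I$, because strict and total transforms agree above a point of flatness. It suffices to show that some $Z_\I$ is empty.

Suppose not. By compactness of the constructible topology there is a compatible family of points $y_\I\in Z_\I$. Let $x_\I\in X_\I$ be their images, and put
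\[ S_\I=\cO_{X_\I,x_\I},\qquad S=\varinjlim S_\I,\qquad N=\varinjlim\cO_{Y_\I,y_\I}. \]

\emph{Step 1: $S$ is $\partial$-Pr\"ufer.} It is small and torsion-free. Let $J\subset S$ be a finitely generated stable open ideal. It has generators in some chart $\A[\I/f]$ containing $x_\I$, so for some $m$ the ideal $f^mJ=\I^mJ$ has generators in $\A$. This ideal is stable and open. As $\A$ is small, it is extended from a finitely generated stable open ideal of $\A$, and so it is principal. Hence $J$ is principal.

\emph{Step 2: a presentation of $N$.} Choose a surjection $\A\langle t_1,\dots,t_s\rangle\to\B$, and extend the derivations of $\A$ to $\A\langle t\rangle$ compatibly with it. Let $F_\I$ be the localisation of $\A\langle t\rangle\otimes_\A S_\I$ at $y_\I$, and let $Q_\I$ be the kernel of $F_\I\to\cO_{Y_\I,y_\I}$. It is stable, and it is finitely generated by Lemma \ref{Charts}(a). Put $F=\varinjlim F_\I$ and $Q=\varinjlim Q_\I$, so that $N=F/Q$. The algebra $F$ is small and flat over $S$, and $F/\pi$ is a localisation of $(S/\pi)[t]$.

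By Proposition \ref{LocalFlat} and Lemma \ref{Charts}(b), $N$ is flat over $S$. Hence so is $Q$. By Theorem \ref{RG}(a), $Q/\pi$ is finitely generated. Fix $\I$ such that $Q'=Q_\I F$ satisfies $Q=Q'+\pi Q$. The ring $F/Q'$ is a localisation of $\B[\I/f]\otimes_{\A[\I/f]}S$ for a suitable $f$, and $N$ is its quotient by torsion. So $D=Q/Q'$ is torsion and $D=\pi D$. Since $Q'$ is a finitely generated torsion-free differential module with $Q'_K=Q_K$, Proposition \ref{LocalFlat} and Lemma \ref{Charts}(b) show that $Q'$ too is flat over $S$.

\emph{Step 3: $Q=Q'$.} By \cite{BL2} and Lemma \ref{Charts}(b), there is a finitely generated open ideal $\J\subset\A$, possibly unstable, such that all the maps $\A[\J/g]\to\B[\J/g]$ are flat. The blow-up of $\Spec S$ along $\J S$ is surjective. Let $V$ be its local ring at a point above $\m_S$. Then $V$ is torsion-free and is an algebra over some $\A[\J/g]$. By \eqref{eq:strict}, the modules
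\[ \B[\I/f]\otimes_{\A[\I/f]}V,\qquad\B\otimes_\A V,\qquad\B[\J/g]\otimes_{\A[\J/g]}V \]
are isogenous, and the last is torsion-free. So $(F/Q')\otimes_SV$ has bounded torsion. As $N$ is flat, this module contains $D\otimes_SV$, which is torsion and $\pi$-divisible. Hence $D\otimes_SV=0$.

Thus $Q'\otimes_SV\to Q\otimes_SV$ is surjective. It is also injective, because its source is torsion-free and $Q'_K=Q_K$. Passing to the residue field of $V$ shows that $Q'\to Q$ is bijective modulo $\m_S$. By Lemma \ref{RG}(a), $Q'/\pi\to Q/\pi$ is bijective. Its kernel is the kernel of $\pi$ on the torsion module $D$, so $D=0$.

\emph{Step 4: return to a finite stage.} For each index $\lambda$ dominating $\I$, put $E_\lambda=Q_\I F_\lambda$ and $N_\lambda=F_\lambda/E_\lambda$. The torsion ideal of $N_\lambda$ is finitely generated, with quotient $\cO_{Y_\lambda,y_\lambda}$. By Step 3, $\varinjlim N_\lambda=N$. Flatness at a point of a finitely presented morphism descends along filtered colimits \cite[IV, 11.2.6]{EGA}, so $N_\lambda/\pi$ is flat over $S_\lambda/\pi$ for some $\lambda$. Choose $\mu\geq\lambda$ such that the torsion ideal of $N_\lambda$ dies in $N_\mu$.

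The kernel of $\pi$ on $N_\lambda$ is the kernel of $E_\lambda/\pi\to F_\lambda/\pi$, and likewise for $\mu$. This map has flat target and flat cokernel, so its kernel commutes with base change from $S_\lambda$ to $S_\mu$. Since $E_\lambda\otimes_{F_\lambda}F_\mu\to E_\mu$ is surjective, the kernel of $\pi$ on $N_\mu$ is generated by the image of the kernel of $\pi$ on $N_\lambda$. It is therefore zero. So $\cO_{Y_\mu,y_\mu}=N_\mu$, whose reduction modulo $\pi$ is flat over $S_\mu/\pi$. This contradicts $y_\mu\in Z_\mu$.
\end{proof}

\section{Exactness of localisation}\label{Exact}
In Sections \ref{Exact} and \ref{Desc}, $\A$ is admissible, $A=\A_K$, and $\cL$ is a coherent $(\R,\A)$-Lie algebra. We regard $\cL$-algebras as differential algebras by choosing generators of $\cL$, so that stable means $\cL$-stable.

\subsection{Changing the Lie lattice}\label{Lattice}

\begin{prop}
Let $\cL\to\cL'$ be a morphism of coherent $(\R,\A)$-Lie algebras with $\cL_K\cong\cL'_K$. Then $\hK{U(\cL)}\to\hK{U(\cL')}$ is flat on both sides. It is an isomorphism if $\cL\to\cL'$ is surjective.
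\end{prop}
\begin{proof}
In the surjective case, the kernel of $U(\cL)\to U(\cL')$ is generated by the kernel of $\cL\to\cL'$, so a power of $\pi$ kills it. This proves the second assertion. It also lets us assume that $\cL$ and $\cL'$ are torsion-free, so that $\pi^c\cL'\subset\cL\subset\cL'$ for some $c$.

Let $T$ be a central variable of degree one, and consider the graded $(\R,\A[T])$-Lie algebra
\[ \widetilde\cL=\cL\oplus T\cL'[T]\subset\cL'[T]. \]
It is finitely presented, being the cokernel of the map $\cL[T]\to\cL[T]\oplus\cL'[T]$, $x\mapsto(Tx,-x)$. So $\V=U(\widetilde\cL)$ is a graded tame algebra. Setting $T=\pi^c$ defines a ring homomorphism $e\colon\V\to U(\cL)$, and
\[ e(T^nu)=\pi^{cn}u,\qquad T^ne(v)=\pi^{cn}v\qquad\text{for }u\in U(\cL),\ v\in\V_n, \]
as one checks on homogeneous generators. Thus $\V$ is a Rees extension of $U(\cL)$. Setting $T=1$ gives $U(\cL')=\V/(T-1)=\varinjlim(\V_n,T)$. Since $U(\cL)_K=U(\cL')_K$, Proposition \ref{Rees} applies.
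\end{proof}

\subsection{Stable blow-ups}\label{Blowup}
Let $\I=(f_1,\dots,f_r)$ be a stable open ideal of $\A$. The Rees algebra $\cP=\bigoplus_n\I^nT^n$ is an $\cL$-algebra, and it is finitely presented over $\A$ by Lemma \ref{Charts}(a). By Lemma \ref{BaseChange},
\[ \V:=\cU_\cP=\bigoplus_{n\geq0}\I^n\otimes_\A\cU_\A, \]
so $\V$ is a Rees extension of $\cU_\A$. For a non-empty subset $J\subset\{1,\dots,r\}$, put $f_J=\prod_{i\in J}(f_iT)$, let $\A_J$ be the completion of the degree zero part of $\cP[1/f_J]$, and put $A_J=(\A_J)_K$. Then $\A_i=\A\langle\I/f_i\rangle$. The $\Sp A_i$ form an $\cL$-admissible rational covering of $\Sp A$, with intersections $\Sp A_J$. We call $A\to\prod_iA_i$ a \emph{blow-up covering}.

\begin{prop}
Each map $\cS(A)\to\cS(A_i)$ is flat on both sides.
\end{prop}
\begin{proof}
Put $\W'=\cU_{\A[\I/f_i]}$. By Lemma \ref{BaseChange}, $\W'=\varinjlim(\V_n,f_iT)$ as a right $\cU_\A$-module, and $\W'_K=A[1/f_i]\otimes_A(\cU_\A)_K$ is flat over $(\cU_\A)_K$. Apply Proposition \ref{Rees}.
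\end{proof}

\subsection{Serre vanishing}\label{Serre}
We keep this notation. For a graded $\cP$-module $G$, let $C^\bullet(G)$ be the complex of graded modules
\[ 0\to G\to\prod_{|J|=1}G[1/f_J]\to\prod_{|J|=2}G[1/f_J]\to\cdots. \]

\begin{lem}
Let $G$ be a finitely presented graded $\V/\pi$-module. There is $\varpi\in\m$ dividing $\pi$ such that $C^\bullet(G/\varpi)_n$ is exact for all large $n$.
\end{lem}
\begin{proof}
Apply Lemma \ref{Tame}, with the $f_iT$ as the given elements. Then $C^\bullet(G/\varpi)_n$ and $C^\bullet(G\otimes k)_n$ are scalar extensions of the same complex of $k_0$-vector spaces. It is therefore enough to treat $\overline G=G\otimes k$.

Apply the order filtration of $\V$ to a finite set of homogeneous generators of $\overline G$. This gives an exhaustive filtration by graded $\cP$-submodules, such that $\gr\overline G$ is finitely generated over $(\cP\otimes k)[\xi_1,\dots,\xi_d]$. Here the $\xi_j$ act as the symbols of the generators of $\cL$, and have $T$-degree zero. This commutative Noetherian ring is generated over its degree zero part by the $f_iT$. By Serre's theorems \cite[III, 2.2.1 and 2.3.1]{EGA}, $C^\bullet(\gr\overline G)_n$ is exact for all large $n$. The functor $C^\bullet(-)_n$ is exact and commutes with direct limits, so $C^\bullet(\overline G)_n$ is exact for the same $n$.
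\end{proof}

\begin{prop}
For every finitely generated $\cS(A)$-module $M$, the complex
\[ 0\to M\to\prod_{|J|=1}A_J\hot_AM\to\prod_{|J|=2}A_J\hot_AM\to\cdots \]
is exact.
\end{prop}
\begin{proof}
Choose a lattice $\M$ and put $\widetilde\M=\bigoplus_n\I^n\M$. This is the quotient of $\V\otimes_{\cU_\A}\M=\cP\otimes_\A\M$ by its torsion, which is bounded by Lemma \ref{Rees}. So our complex is obtained from $C^\bullet(\widetilde\M)_0$ by completing and inverting $\pi$. If $\pi^a\in\I$, then multiplication by $(\pi^aT)^n$ is a termwise isogeny $C^\bullet(\widetilde\M)_0\to C^\bullet(\widetilde\M)_n$. We may therefore work in any degree $n\geq0$.

The completion of $\widetilde\M$ is finitely generated over $\h\V$ and torsion-free. So $\widetilde\M/\pi$ is finitely presented by Proposition \ref{Noeth}(a). By the Lemma, for large $n$ the complex $C^\bullet(\widetilde\M)_n$ is exact modulo $\varpi$. Its terms are torsion-free, so it is exact modulo every power of $\varpi$, and its completion is exact.
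\end{proof}

\subsection{Flat morphisms}\label{Flatness}

\begin{thm}
If $B$ is an $\cL$-admissible algebra which is flat over $A$, then $\cS(A)\to\cS(B)$ is flat on both sides.
\end{thm}
\begin{proof}
Let $\B$ be a stable model. If $\B$ is flat over $\A$, then $\B\hot_\A-$ preserves short exact sequences of lattices, as one sees modulo each $\pi^n$. In this case we are done by \eqref{eq:bc}.

In general, take $\I=(f_1,\dots,f_r)$ from Theorem \ref{Flattening}. Let $A\to\prod A_i$ and $B\to\prod B_i$ be the blow-up coverings given by $\I$ and $\I\B$. The composites $\cS(A)\to\cS(A_i)\to\cS(B_i)$ are flat, by Proposition \ref{Blowup} and the first case. Let $M'\subset M$ be finitely generated $\cS(A)$-modules, and let $E$ be the kernel of $B\hot_AM'\to B\hot_AM$. As $\cS(B)\to\cS(B_i)$ is also flat, $B_i\hot_BE=0$ for every $i$. Proposition \ref{Serre} gives $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
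The map factors as $\hK{U(\cL)}\to\hK{U(\B\otimes_\A\cL)}\to\hK{U(\cL')}$. The first arrow is flat by the Theorem, and the second by Proposition \ref{Lattice}.
\end{proof}

\section{Descent and Kiehl's Theorem at a fixed level}\label{Desc}

\subsection{Descent data}\label{DescentDef}
Let $B$ be $\cL$-admissible. Write $B^{(q)}$ for its $q$-fold completed tensor power over $A$, with $B^{(0)}=A$. A \emph{descent datum} for $A\to B$ is a finitely generated $\cS(B)$-module, together with an isomorphism between its two base changes to $\cS(B^{(2)})$ which satisfies the cocycle condition over $\cS(B^{(3)})$.

\begin{defn}
The morphism $A\to B$ \emph{satisfies descent} if:
\begin{enumerate}[(D1)]
\item for every finitely generated $\cS(A)$-module $M$, the Amitsur complex
\[ 0\to M\to B\hot_AM\to B^{(2)}\hot_AM\to\cdots \]
is exact;
\item every descent datum is isomorphic to $B\hot_AM$ for such an $M$.
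\end{enumerate}
\end{defn}

Condition (D1) implies that $M\mapsto B\hot_AM$ is fully faithful as a functor to descent data. By changing the base as in \S\ref{FunctorS}, the definition applies to any morphism of $\cL$-admissible algebras.

\subsection{Faithfully flat models}\label{FFModel}

\begin{prop}
If $B$ has a stable model $\B$ which is faithfully flat over $\A$, then $A\to B$ satisfies descent.
\end{prop}
\begin{proof}
For (D1), choose a lattice $\M$. The Amitsur complexes of the $\A$-modules $\M/\pi^n$ are exact and form a surjective tower. Take the limit and invert $\pi$.

For (D2), view a descent datum $N$ as a map $\rho\colon N\to B\hot_AN$. It is $\cS(B)$-linear for the action through the first factor of $B^{(2)}$, and it is a section of the multiplication map. It satisfies $(1\otimes\rho)\rho=\delta\rho$, where $\delta(b\otimes s)=b\otimes1\otimes s$. Choose a lattice $\N\subset N$ and put $\N'=\rho^{-1}(\B\hot_\A\N)$. This is a $\h{\cU_\B}$-submodule, and $\pi^c\N\subset\N'\subset\N$ for some $c$.

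The map $\rho$ embeds $N/\N'$ in $\B\otimes_\A(N/\N)$. By flatness, $1\otimes\rho$ embeds $\B\otimes_\A(N/\N')$ in $\B\otimes_\A\B\otimes_\A(N/\N)$. For $s\in\N'$, it sends the class of $\rho(s)$ to the class of $\delta\rho(s)$, which is zero. Hence $\rho(\N')\subset\B\hot_\A\N'$. Apply ordinary faithfully flat descent to each $\N'/\pi^n$ and pass to the limit. We find that the complete $\h{\cU_\A}$-module
\[ \M=\{s\in\N':\rho(s)=1\otimes s\} \]
satisfies $\B\otimes_\A\M/\pi^n\cong\N'/\pi^n$ for all $n$, compatibly with descent data.

It remains to see that $\M_K$ is finitely generated. Since $\N$ is finitely generated, there is a finitely generated $\h{\cU_\A}$-submodule $\M_0\subset\M$ with $\pi^c\N\subset\B\M_0+\pi^{c+1}\N'$. As $\N'\subset\N$, faithful flatness gives $\pi^c\M\subset\M_0+\pi^{c+1}\M$. Successive approximation yields $\pi^c\M\subset\M_0$.
\end{proof}

\subsection{Blow-up coverings}\label{BlowupDesc}

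\begin{prop}
Every blow-up covering satisfies descent.
\end{prop}
\begin{proof}
The full and alternating \v Cech complexes have the same cohomology, so (D1) is Proposition \ref{Serre}. For (D2) we use the notation of \S\ref{Blowup}. A descent datum $N$ amounts to finitely generated $\cS(A_J)$-modules $N_J$, compatible with base change. For $i\in J$, a lattice $\E\subset N_i$ gives a lattice $\E|_J=\A_J\hot_{\A_i}\E$ in $N_J$. Modulo any power of $\pi$ this operation is Zariski localisation. Let $\mathfrak X_J=\Spf\A_J$.

\emph{Step 1: compatible lattices.} We construct lattices $\N_i\subset N_i$ with $\N_i|_{ij}=\N_j|_{ij}$, by induction on $i$. Given $\N_j$ for $j<i$, choose a lattice $\E\subset N_i$ and $c\geq0$ such that
\[ \pi^c\E|_{ij}\subset\N_j|_{ij}\subset\E|_{ij}\qquad\text{for all }j<i. \]
The modules $\N_j|_{ij}/\pi^c\E|_{ij}$ glue to a quasi-coherent subsheaf $\mathcal F$ of the sheaf associated with $\E/\pi^c$, over the quasi-compact open subset $\bigcup_{j<i}\mathfrak X_{ij}$ of $\Spec(\A_i/\pi^c)$. The elements of $\E/\pi^c$ whose restrictions lie in $\mathcal F$ form a $\cU_{\A_i}$-submodule, whose associated sheaf restricts to $\mathcal F$ by \cite[I, 9.4.2]{EGA}. Each $\N_j|_{ij}$ is finitely generated, so some finitely generated $\cU_{\A_i}$-submodule already restricts to $\mathcal F$. Let $\N_i$ be its preimage in $\E$. We now write $\N_J=\N_i|_J$ for any $i\in J$.

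\emph{Step 2: global generation.} The $\N_J/\pi$ define a quasi-coherent sheaf $\mathcal G$ on $\Proj(\cP/\pi)$, and the sections of $\mathcal G(n)$ over $\mathfrak X_J$ are $(\I^n\N_J)/\pi$. So $\Gamma=\bigoplus_{n\geq0}H^0(\mathcal G(n))$ is a graded $\V/\pi$-module. Its associated sheaf is $\mathcal G$ by \cite[II, 2.7.5]{EGA}.

Choose a map to $\Gamma$ from a graded free $\V/\pi$-module of finite rank which is surjective on associated sheaves. On the $i$-th chart the source becomes a free $\cU_{\A_i}/\pi$-module, while $\N_i/\pi$ is finitely presented by Proposition \ref{Noeth}(a). Dividing by finitely many homogeneous elements of the kernel, we obtain a finitely presented graded module $G$ with a map $G\to\Gamma$ which is bijective on associated sheaves.

Take $\varpi$ and $n$ as in Lemma \ref{Serre}, with $n$ at least the degrees of the generators of $G$. Then $G_n$ generates each $(\I^n\N_i)/\varpi$ over $\cU_{\A_i}$. The \v Cech complex $E^\bullet$ of the modules $\I^n\N_J$ has complete torsion-free terms, and $H^1(E^\bullet/\varpi)=0$. Hence each map $H^0(E^\bullet/\varpi^{j+1})\to H^0(E^\bullet/\varpi^j)$ is onto, and so is $H^0(E^\bullet)\to H^0(E^\bullet/\varpi)$. By completeness, finitely many elements of $H^0(E^\bullet)$ generate each $\I^n\N_i$ over $\h{\cU_{\A_i}}$. Thus $N$ is a quotient of the descent datum attached to some $\cS(A)^a$.

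\emph{Step 3.} The maps $\cS(A_i)\to\cS(A_J)$ are flat, so the kernel of this surjection is again a descent datum. By Step 2 it is a quotient of the datum attached to some $\cS(A)^b$. By full faithfulness, $N$ comes from the cokernel of a map $\cS(A)^b\to\cS(A)^a$.
\end{proof}

\subsection{Faithfully flat descent}\label{Descent}

\begin{thm}
Every faithfully flat morphism of $\cL$-admissible algebras satisfies descent.
\end{thm}
\begin{proof}
We may assume that the morphism is $A\to B$. Choose a stable model $\B$, take $\I$ from Theorem \ref{Flattening}, and let $A\to C=\prod A_i$ be the blow-up covering. Every closed point of $\Spf\A_i$ is the specialisation of a point of $\Sp A_i$ \cite[\S3]{BL1}, and $\Sp B\to\Sp A$ is surjective. So the flat maps $\A_i\to\B\langle\I/f_i\rangle$ are faithfully flat, and $C\to C\hot_AB$ has a faithfully flat stable model.

Both blow-up coverings and faithfully flat stable models are preserved by base change. So Propositions \ref{BlowupDesc} and \ref{FFModel} show that
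\begin{align}
B^{(q)}&\to C\hot_AB^{(q)}\quad\text{satisfies descent for all }q\geq0,\label{eq:rows}\\
C^{(p)}&\to C^{(p)}\hot_AB\quad\text{satisfies descent for all }p\geq1.\label{eq:cols}
\end{align}
Consider the double complex $(C^{(p)}\hot_AB^{(q)}\hot_AM)_{p,q\geq0}$. It is exact in the $p$-direction for every $q$, and in the $q$-direction for every $p\geq1$. Hence it is exact in the $q$-direction for $p=0$. This is (D1).

Let $N$ be a descent datum for $A\to B$. By \eqref{eq:cols} for $p=1$, its base change to $C\hot_AB$ descends to a finitely generated $\cS(C)$-module $M'$. By full faithfulness in \eqref{eq:cols} for $p=2,3$, the canonical descent datum on $C\hot_AN$ relative to $B\to C\hot_AB$ induces one on $M'$ relative to $A\to C$. By \eqref{eq:rows} for $q=0$, $M'$ descends to a finitely generated $\cS(A)$-module $M$. By \eqref{eq:rows} for $q=1$, the resulting isomorphism $C\hot_AB\hot_AM\cong C\hot_AN$ comes from an isomorphism $B\hot_AM\cong N$. It respects the descent data for $A\to B$, since by \eqref{eq:rows} for $q=2$ this can be checked after base change to $C$.
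\end{proof}

\subsection{The \texorpdfstring{$\cL$}{L}-admissible topology}\label{ProofB}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Inclusions of affinoid subdomains are flat. So by Theorem \ref{Flatness} the restriction maps of $\cS$ are flat and $\Loc$ is exact. If $\{Y_i\}$ is a covering of $Y$ in $X_w(\cL)$, then $\cO(Y)\to\prod\cO(Y_i)$ is faithfully flat, and its Amitsur complexes are the augmented \v Cech complexes. Thus (D1) gives (b), the sheaf property in (a), and full faithfulness of $\Loc$.

By exactness of $\Loc$, an $\cS$-module $\sM$ is locally finitely presented precisely when it is of the form $\Loc(M_i)$, with $M_i$ finitely generated, on the members $Y_i$ of some covering of $X$. In that case $\prod M_i$ is a descent datum. By (D2) it descends to a finitely generated $\cS(X)$-module $M$, and the isomorphisms $\Loc(M)|_{Y_i}\cong\sM|_{Y_i}$ glue.
\end{proof}

\begin{example}
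Admissible subdomains need not be accessible. Let $k$ have characteristic zero, $\A=\R\langle x\rangle$ and $\cL=\A\,x\partial_x$. The disc $|x|\leq|\pi|$ is $\cL$-admissible. Accessible subdomains are finite unions of subdomains reached by steps $Z(f)\subset Z$ or $Z(1/f)\subset Z$ in which $xf'$ is power-bounded on $Z$. If $Z$ contains the open unit disc, then on that disc $f=\sum a_nx^n$ with $|a_n|\leq1$ for $n\geq1$, so $|f-a_0|<1$ there. By induction, every accessible subdomain either contains the open unit disc or misses it. Hence the disc $|x|\leq|\pi|$ is not accessible.
\end{example}

\section{Co-admissible modules}\label{Frechet}
We use the theory of Fr\'echet--Stein algebras from \cite[\S3]{ST} and the functor $\w\otimes$ from \cite[\S\S7.1--7.5]{AW}. Their proofs apply over any complete $K$; compare \cite[\S2.1]{Bode2}. Recall that a two-sided Fr\'echet--Stein algebra is a limit $U=\varprojlim U_n$ of Noetherian Banach algebras, along maps which have dense image and are flat on both sides. Its co-admissible modules are equivalent, via $(M_n)\mapsto\varprojlim M_n$, to systems of finitely generated $U_n$-modules with $U_n\otimes_{U_{n+1}}M_{n+1}\cong M_n$. Such systems have $\varprojlim^1M_n=0$.

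\subsection{Fr\'echet--Stein enveloping algebras}\label{FS}
Let $A$ be an affinoid algebra with affine formal model $\A$, and let $L$ be a $(K,A)$-Lie algebra, finitely generated over $A$. A \emph{Lie lattice} is a finitely generated $\A$-submodule $\cL$ which spans $L$, is closed under the bracket and preserves $\A$. It is coherent, being torsion-free.

Every $K$-linear derivation $\partial$ of an affinoid algebra $B$ is bounded, since $1+\epsilon\partial\colon B\to B[\epsilon]$ is a homomorphism of affinoid algebras. So any finitely generated spanning $\A$-submodule of $L$ becomes a Lie lattice after multiplication by a large power of $\pi$. For the same reason, every affinoid $L$-algebra is $\pi^n\cL$-admissible for large $n$. Following \cite[\S6.2]{AW}, put
\[ \w{U(L)}:=\varprojlim_n\hK{U(\pi^n\cL)}. \]

\begin{lem}
Let $B$ be an affinoid $L$-algebra, flat over $A$. Let $\cL'\subset B\otimes_AL$ be a Lie lattice for some affine formal model $\B$ in $B$. For each $m$ and all large $n$, the map $U(L)\to U(B\otimes_AL)$ extends to a continuous homomorphism $\hK{U(\pi^n\cL)}\to\hK{U(\pi^m\cL')}$, which is flat on both sides.
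\end{lem}
\begin{proof}
By Proposition \ref{Lattice} we may increase $m$, and so assume that $\pi^m\cL'$ preserves the model $\cC=\A\B$. By \S\ref{FunctorS} and Proposition \ref{Lattice}, the target is unchanged if we replace $(\B,\pi^m\cL')$ by $(\cC,\pi^m\cC\cL')$. For large $n$, the lattice $\pi^n\cL$ maps into $\pi^m\cC\cL'$. Now apply Theorem \ref{ThmC}.
\end{proof}

\begin{thm}
$\w{U(L)}$ is a two-sided Fr\'echet--Stein algebra, independent of $\A$ and $\cL$.
\end{thm}
\begin{proof}
The terms of the tower are Noetherian by Proposition \ref{Noeth}, the transition maps are flat by Proposition \ref{Lattice}, and $U(L)$ has dense image in each term. Independence is the case $B=A$ of the Lemma.
\end{proof}

\subsection{Flatness and descent}\label{CoadDesc}
For an affinoid $L$-algebra $B$, write $\cS_\infty(B)=\w{U(B\otimes_AL)}$. Let $\cS_n$ be the functor of \S\ref{FunctorS} for $\pi^n\cL$. By Proposition \ref{Lattice}, $\cS_\infty(B)=\varprojlim_{n\gg0}\cS_n(B)$. For a co-admissible $\cS_\infty(A)$-module $M=\varprojlim M_n$ we have
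\begin{equation}\label{eq:coad}
\cS_\infty(B)\underset{\cS_\infty(A)}{\w\otimes}M=\varprojlim_n\ \cS_n(B)\otimes_{\cS_n(A)}M_n.
\end{equation}

\begin{thm}
If $A\to B$ is flat, then the functor \eqref{eq:coad} is exact. If $A\to B$ is faithfully flat, then \textup{(D1)} and \textup{(D2)} hold for co-admissible modules and this base change functor.
\end{thm}
\begin{proof}
After rescaling $\cL$, we may assume that $B$, and hence every $B^{(q)}$, is $\cL$-admissible. A sequence of co-admissible modules is exact if and only if it is exact at every level, so the first assertion follows from Theorem \ref{Flatness}.

Suppose that $A\to B$ is faithfully flat. The Amitsur complex of $M$ is the limit of those of the $M_n$. By Theorem \ref{Descent} these form an exact complex of towers, bounded below, and each tower has vanishing $\varprojlim^1$. So the limit is exact.

A co-admissible descent datum is a system of descent data $N_n$ over $\cS_n(B)$, with isomorphisms of descent data $\cS_n(B)\otimes_{\cS_{n+1}(B)}N_{n+1}\cong N_n$. By Theorem \ref{Descent}, both the $N_n$ and these isomorphisms descend to $A$. The resulting system is the required co-admissible module.
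\end{proof}

Theorems \ref{Descent} and \ref{CoadDesc} together prove Theorem \ref{ThmD}.

\subsection{Sheaves on rigid analytic spaces}

\begin{proof}[Proof of Theorem \ref{ThmA}]
If $Z\subset Y$ are affinoid opens of $X$, then $\cO(Z)$ is a flat affinoid $\sL(Y)$-algebra, and $\sL(Z)=\cO(Z)\otimes_{\cO(Y)}\sL(Y)$ by coherence. So $Y\mapsto\w{U(\sL(Y))}$ is a presheaf on affinoid opens. Its values are Fr\'echet--Stein by Theorem \ref{FS}.

Apply Theorem \ref{CoadDesc} to inclusions of affinoid subdomains and to finite affinoid coverings. It shows that $\Loc$ is exact, and that each $\Loc(M)$ is a sheaf for which all such coverings are acyclic. In particular our presheaf of algebras is a sheaf on affinoid opens, and it extends uniquely to $X$ by the comparison lemma \cite[Theorem 9.1]{AW}. By the universal property of $\w\otimes$, a morphism $\Loc(M)\to\Loc(M')$ is determined by its global sections. This proves (a) and (b).

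For (c), let $\sM$ be the sheaf and let $Y$ be an affinoid open. There is a finite covering of $Y$ by affinoid subdomains $Y_i$, each contained in a member of the given covering. Then $\sM|_{Y_i}\cong\Loc(\sM(Y_i))$, and $\prod\sM(Y_i)$ is a co-admissible descent datum. By Theorem \ref{CoadDesc} it descends to a co-admissible module $M$, and the isomorphisms $\Loc(M)|_{Y_i}\cong\sM|_{Y_i}$ glue.
\end{proof}

\subsection{Quasi-Stein spaces}

\begin{proof}[Proof of Corollary \ref{Main}]
By definition, $X$ has an admissible covering by affinoids $X_1\subset X_2\subset\cdots$ such that each $\cO(X_{n+1})\to\cO(X_n)$ has dense image. Choose Lie lattices $\cL_n\subset\sL(X_n)$ and put $U_{n,m}=\hK{U(\pi^m\cL_n)}$. Order the pairs $(n,m)$ by declaring $(n',m')\geq(n,m)$ when $n'\geq n$ and restriction extends to a continuous map $U_{n',m'}\to U_{n,m}$. Such a map is unique and has dense image.

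By Lemma \ref{FS}, we can choose integers $m_n$ inductively so that $(n,m_n)\geq(j,n)$ for all $j\leq n$, and so that $U_{n,m_n}\to U_{n-1,m_{n-1}}$ is defined and flat on both sides. The pairs $(n,m_n)$ are cofinal. Hence
\[ \w{\sU(\sL)}(X)=\varprojlim_n\varprojlim_mU_{n,m}=\varprojlim_nU_{n,m_n} \]
is two-sided Fr\'echet--Stein.

By Theorem \ref{ThmA}, a co-admissible sheaf $\sM$ is the same as a family of finitely generated $U_{n,m}$-modules compatible with base change, and $\sM(X)$ is the limit of this family. Restricting to the cofinal sequence gives the asserted equivalence.

Finally, Theorem \ref{ThmA}(b) and Cartan's comparison of \v Cech and sheaf cohomology give $H^i(X_n,\sM)=0$ for $i>0$. The continuous maps of Fr\'echet spaces $\sM(X_{n+1})\to\sM(X_n)$ have dense image, so $\varprojlim^1\sM(X_n)=0$ by the topological Mittag-Leffler theorem \cite[$0_{\mathrm{III}}$, 13.2.4]{EGA}. Therefore $H^i(X,\sM)=0$ for all $i>0$.
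\end{proof}

\end{document}
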